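\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\sa}{\mathfrak a}
\newcommand{\cH}{\mathcal H_\Gamma}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\gac}{{\Gamma^c}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\diver}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Critical points for mixed boundary conditions]{On critical points and eigenvalue inequalities for the Laplacian with mixed boundary conditions}
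\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the first eigenfunction of the Laplacian on a bounded, simply connected planar Lipschitz domain, with a Dirichlet condition on one boundary arc and a Neumann condition on the complementary arc. We show that it has no interior critical point whenever its eigenvalue does not exceed the lowest eigenvalue of the dual problem, in which the two conditions are swapped, and we bound its gradient from below. The eigenvalue inequality is shown to hold strictly if the Dirichlet arc is straight or concave, whatever the shape of the Neumann arc; no other smooth arc has this property. We also extend the monotonicity theorem of Aldeghi and Rohleder to Lipschitz boundaries without angle conditions.
\end{abstract}

\maketitle

\section{Introduction}

Two basic questions about the Laplacian with mixed boundary conditions are where the first eigenfunction is largest and how the first eigenvalue depends on the choice of the Dirichlet part. In this article we show that the two questions are linked. Throughout, $\Omega \subset \R^2$ is a bounded, simply connected Lipschitz domain with exterior unit normal $\nu$, and $\Gamma$, $\gac$ are the two open arcs into which two distinct points divide $\partial\Omega$. We consider the problem
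\begin{equation}\label{eq:problem}
 -\Delta\psi = \lambda\psi \text{ in } \Omega, \qquad \nu\cdot\nabla\psi = 0 \text{ on } \Gamma, \qquad \psi = 0 \text{ on } \gac,
\end{equation}
and its dual
\begin{equation}\label{eq:dual}
 -\Delta\varphi = \lambda\varphi \text{ in } \Omega, \qquad \varphi = 0 \text{ on } \Gamma, \qquad \nu\cdot\nabla\varphi = 0 \text{ on } \gac.
\end{equation}
Their lowest eigenvalues are denoted by $\lambda_1^{\gac}$ and $\lambda_1^\Gamma$, and positive eigenfunctions by $\psi_1$ and $\varphi_1$, respectively.

Ba\~nuelos, Pang and Pascu \cite{BPP04} asked under which conditions $\psi_1$ is maximal only on the boundary. Answers are known for certain convex domains bounded in part by a circular arc \cite{BPP04}, for triangles and some domains with straight $\Gamma$ \cite{H24a,LY24}, for convex curvilinear sectors \cite{BF26}, and for small Dirichlet sets under a convexity assumption \cite{H24b}. Our starting point is the theorem of Aldeghi and Rohleder \cite[Theorem 4.1]{AR24}. With $Q_1,\dots,Q_4$ the open quadrants, they assume that $\nu \in \overline{Q_3}$ on $\gac$ and $\nu \in \overline{Q_2}\cup\overline{Q_4}$ on $\Gamma$, that $\partial\Omega$ is piecewise smooth without inward-pointing corners, and that the two arcs meet at acute angles. They conclude that $\lambda_1^{\gac} < \lambda_1^\Gamma$ and that $\partial_1\psi_1, \partial_2\psi_1 > 0$, so that $\psi_1$ has no critical point in $\Omega$.

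For the second Neumann eigenfunction, interior critical points have recently been excluded on all smooth simply connected domains by OpenAI \cite{O26}, and on classes containing all simply connected Lipschitz domains by Li \cite{L26} and by Deng, Jiang, Yang and Zou \cite{DJYZ26}. For \eqref{eq:problem} no such unconditional statement is true; see Example \ref{ex:limits}. Our first main result is that the eigenvalue inequality alone suffices, with no assumption on normals, corners or angles. Let $\lambda_1^{\rm D}$ be the first Dirichlet eigenvalue of $\Omega$, which is strictly larger than $\lambda_1^{\gac}$, let $G_\Omega$ be the Dirichlet Green function of $-\Delta$, and put
\[
 m(t) = t^2 - (t\coth t - 1)^2, \qquad t > 0.
\]
This function is positive, because $0 < t\coth t - 1 < t$.

\begin{theorem}\label{thm:A}
If $\lambda_1^{\gac} \le \lambda_1^\Gamma$, then for every $p \in \Omega$
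\begin{equation}\label{eq:gradient}
 |\nabla\psi_1(p)|^2 \ge \frac{\lambda_1^{\gac}}{2\pi}\Big(1 - \frac{\lambda_1^{\gac}}{\lambda_1^{\rm D}}\Big)\int_\Omega m\big(2\pi G_\Omega(p,x)\big)\,|\nabla\psi_1(x)|^2\,dx > 0.
\end{equation}
In particular, $\psi_1$ has no critical point in $\Omega$, and its maximum is attained on $\Gamma$ only.
\end{theorem}

Thus, for every $\Omega$ and every pair of arcs, at least one of $\psi_1$ and $\varphi_1$ is free of interior critical points.

Our second aim is to verify the eigenvalue inequality without any information on $\Gamma$. We call $\gac$ \emph{concave} if each of its points is the center of a disk $B$ for which $B\setminus\Omega$ is convex. Line segments are concave, and inward-pointing corners are allowed.

\begin{theorem}\label{thm:B}
If $\gac$ is concave, then $\lambda_1^{\gac} < \lambda_1^\Gamma$.
\end{theorem}

For straight $\gac$ this was known for convex $\Omega$ under an angle condition \cite[Theorem 3.1]{AR23}; see also \cite{R20}. Theorem \ref{thm:B} is optimal among conditions on a smooth Dirichlet arc alone: every smooth arc which is not concave occurs as $\gac$ in a domain with $\lambda_1^{\gac} > \lambda_1^\Gamma$; see Proposition \ref{prop:sharp}. We obtain the following geometric answers to the question of \cite{BPP04}.

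\begin{corollary}\label{cor:C}
The conclusions of Theorem \ref{thm:A} hold in each of the following cases.
\begin{enumerate}
 \item[(i)] $\gac$ is concave.
 \item[(ii)] The diameter of $\gac$ is below a positive constant depending only on $\Omega$.
 \item[(iii)] An isometry of the plane maps $\Omega$ onto itself and $\gac$ into $\Gamma$.
\end{enumerate}
\end{corollary}

For Dirichlet sets which are boundary arcs, (ii) removes the convexity assumption from Hatcher's theorem \cite{H24b}.

Monotonicity in both coordinate directions does require conditions on $\nu$, as explained in \cite{AR24}. It does not require smoothness or acute angles.

\begin{theorem}\label{thm:D}
Let a point of $\Gamma$ divide it into arcs $\Gamma_1,\Gamma_2$ such that $\gac,\Gamma_1,\Gamma_2$ follow each other in the positive orientation. Suppose that, almost everywhere, $\nu\in\overline{Q_3}$ on $\gac$, $\nu\in\overline{Q_4}$ on $\Gamma_1$ and $\nu\in\overline{Q_2}$ on $\Gamma_2$. If $\Omega$ is not an axis-parallel rectangle, then $\lambda_1^{\gac}<\lambda_1^\Gamma$, and $\partial_1\psi_1>0$ and $\partial_2\psi_1>0$ in $\Omega$.
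\end{theorem}

This contains \cite[Theorem 4.1]{AR24}; see Remark \ref{rem:contains}.

All proofs construct test fields for the div-curl variational principle of \cite{AR24}, which goes back to \cite{R21,R25}. The idea of multiplying the boundary values of the gradient by real functions is due to \cite{O26}. That the two multipliers $\cos$ and $\sin$ suffice in the Neumann case was shown in \cite{DJYZ26}. For Theorem \ref{thm:A} we apply this method to mixed conditions, in a form with an explicit remainder. A gradient bound for simple Neumann eigenvalues on smooth domains is given in \cite[Proposition 5.3]{B26}. Theorem \ref{thm:B} rests on a different argument. In \cite{R25} eigenfunctions are multiplied by constant vectors, which would suffice for straight $\gac$. For curved $\gac$ we double the domain and find a holomorphic multiplier in the kernel of a Toeplitz operator. Theorem \ref{thm:D} uses the passage to componentwise absolute values from \cite{R21,AR24}, justified here by a density argument in place of the curvature formula.

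Section \ref{sec:prelim} collects preliminaries. Section \ref{sec:disk} contains two inequalities on the disk, and Section \ref{sec:main} the proofs of the results stated above. A lemma on conformal maps is deferred to the appendix.

\section{Preliminaries}\label{sec:prelim}

We first record the standing assumption and then rewrite the variational principle in complex notation.

\begin{hypothesis}
The domain $\Omega\subset\R^2=\C$ is bounded, simply connected and Lipschitz, and $\Gamma,\gac$ are the two components of $\partial\Omega$ with two points removed.
\end{hypothesis}

\subsection{Function spaces and conformal maps}

We write $\partial=\frac12(\partial_1-i\partial_2)$ and $\dbar=\frac12(\partial_1+i\partial_2)$. Further, $\D_r=\{|z|<r\}$, $\D=\D_1$, $\C_+$ is the upper half-plane, and $\D_r^+=\D_r\cap\C_+$, $\D^+=\D_1^+$. The $L^2$ inner product and norm are $(\cdot,\cdot)$ and $\|\cdot\|$.

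For an arc $\Sigma\subset\partial\Omega$ let $H^1_{0,\Sigma}(\Omega)$ consist of the real $H^1$-functions whose trace vanishes on $\Sigma$. Its elements which are continuous on $\overline\Omega$ form a dense subspace \cite{DZ06}. Let $\Phi:U\to\Omega$ be conformal, where $U=\D$ or $U=\D^+$. The Dirichlet integral is conformally invariant, and on a bounded Lipschitz domain every function with square-integrable gradient is square-integrable. Hence $f\mapsto f\circ\Phi$ is an isomorphism of $H^1(\Omega)$ onto $H^1(U)$. By Carath\'eodory's theorem $\Phi$ extends to a homeomorphism of the closures. By density, the isomorphism therefore preserves the vanishing of traces on corresponding arcs.

\subsection{The mixed ground states}

The eigenvalue $\lambda_1^\Sigma$ is the minimum of $\|\nabla f\|^2/\|f\|^2$ over $H^1_{0,\Sigma}(\Omega)\setminus\{0\}$. It is positive and simple, and it is non-decreasing in $\Sigma$. The functions $\psi_1,\varphi_1$ are real analytic in $\Omega$. They lie in $W^{1,q}(\Omega)$ for some $q>2$ by \cite{G89}, and so are continuous on $\overline\Omega$. Moreover,
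\begin{equation}\label{eq:gap}
 \psi_1\notin H_0^1(\Omega), \qquad \lambda_1^{\gac}<\lambda_1^{\rm D}.
\end{equation}
Indeed, if $\psi_1\in H_0^1(\Omega)$, its extension by zero solves the eigenvalue equation in a small disk centered on $\Gamma$, which contradicts analyticity. The second assertion follows from the first by simplicity.

\subsection{The div-curl variational principle}

We identify a real vector field $(u_1,u_2)^\top$ with $u=u_1+iu_2$. Then $\nabla^\perp f=(-\partial_2f,\partial_1f)^\top=i\nabla f$ for real $f$, and
\[
 2\partial u=\diver u+i\,\omega(u), \qquad\text{where } \omega(u)=\partial_1u_2-\partial_2u_1.
\]
Let $\cH$ be the real vector space of all $u\in L^2(\Omega)$ with $\partial u\in L^2(\Omega)$ such that $u\cdot\nu=0$ on $\Gamma$ and the tangential component of $u$ vanishes on $\gac$. These conditions are meant weakly: $\int_\Omega\diver(fu)=0$ for $f\in H^1_{0,\gac}(\Omega)$ and $\int_\Omega\omega(gu)=0$ for $g\in H^1_{0,\Gamma}(\Omega)$. Equivalently,
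\begin{equation}\label{eq:BC}
 \Real\int_\Omega\partial(Fu)=0\qquad\text{for all } F\in\cF:=H^1_{0,\gac}(\Omega)+iH^1_{0,\Gamma}(\Omega).
\end{equation}
In particular $H_0^1(\Omega;\C)\subset\cH$. Put $\sa[u]=4\|\partial u\|^2$ and $\eta_1=\min\{\lambda_1^{\gac},\lambda_1^\Gamma\}$. The following is contained in \cite[Propositions 3.2 and 3.4, Theorems 3.9 and A.1]{AR24}, restricted to real fields.

\begin{proposition}\label{prop:VP}
With the norm $\sa[\cdot]^{1/2}$, $\cH$ is a Hilbert space which is compactly embedded in $L^2(\Omega)$. It contains $\nabla\psi_1$ and $\nabla^\perp\varphi_1$, and $\int_\Omega\nabla\psi_1\cdot\nabla^\perp\varphi_1=0$. Every $u\in\cH$ satisfies
\[
 \sa[u]\ge\eta_1\|u\|^2 .
\]
Equality holds if and only if $u=a\nabla\psi_1+b\nabla^\perp\varphi_1$ with $a,b\in\R$, where $a=0$ if $\lambda_1^{\gac}>\eta_1$ and $b=0$ if $\lambda_1^\Gamma>\eta_1$.
\end{proposition}

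We call the non-zero fields with equality \emph{minimizers}. If $\Phi:U\to\Omega$ is any conformal map and $u\circ\Phi=w/\overline{\Phi'}$, then $(\partial u)\circ\Phi=\partial w/|\Phi'|^2$, and therefore
\begin{equation}\label{eq:transfer}
 \int_\Omega|u|^2=\int_U|w|^2,\quad \sa[u]=4\int_U\frac{|\partial w|^2}{|\Phi'|^2},\quad \int_\Omega\partial(Fu)=\int_U\partial\big((F\circ\Phi)w\big).
\end{equation}

\begin{lemma}\label{lem:mult}
Let $\Phi:\D\to\Omega$ be conformal. Let $h\in C^\infty(\overline\D)$ be real on $\partial\D$ and satisfy $\partial h=0$ near $\partial\D$. Then $(h\circ\Phi^{-1})u\in\cH$ for all $u\in\cH$.
\end{lemma}

\begin{proof}
The function $\tilde h=h\circ\Phi^{-1}$ is bounded and $\partial\tilde h$ has compact support in $\Omega$. Hence $\tilde hu$ and $\partial(\tilde hu)$ are square-integrable. Pulling back to $\D$ shows that $\tilde hF\in\cF$ for $F\in\cF$. Thus \eqref{eq:BC} for $u$ implies \eqref{eq:BC} for $\tilde hu$.
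\end{proof}

\section{Two inequalities on the disk}\label{sec:disk}

The two results of this section are independent of each other. They provide the test fields for Theorems \ref{thm:A} and \ref{thm:B}, respectively.

\subsection{A two-multiplier inequality with remainder}

Let $G(x,y)=\frac1{2\pi}\log\big|\frac{1-x\bar y}{x-y}\big|$ be the Green function of $\D$; we use the same letter for its integral operator. On $\D\setminus\{0\}$ define
\[
 t(x)=-\log|x|,\qquad \alpha(x)=\frac{2t(x)\,x}{1-|x|^2},\qquad \beta(x)=t(x)\frac{1+|x|^2}{1-|x|^2}.
\]
Then $t=2\pi G(\cdot,0)$, $|\alpha|=t/\sinh t\le1$ and $\beta=t\coth t$. Since $\beta^2-|\alpha|^2=t^2$,
\begin{equation}\label{eq:M}
 M:=m\circ t=t^2-(\beta-1)^2=2\beta-1-|\alpha|^2 .
\end{equation}
The next lemma rests on a positivity property of $1/G$ of the kind exploited in \cite{O26}.

\begin{lemma}\label{lem:kernel}
For distinct $x,y\in\D\setminus\{0\}$ the kernel
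\[
 k(x,y)=G(x,y)\Big(\beta(x)+\beta(y)-1-\Real\alpha(x)\overline{\alpha(y)}\Big)-\frac{t(x)t(y)}{2\pi}
\]
satisfies $|k(x,y)|\le G(x,y)\sqrt{M(x)M(y)}$.
\end{lemma}

\begin{proof}
The kernel
\[
 S(x,y)=\frac{(1-|x|^2)(1-|y|^2)}{|1-x\bar y|^2}=(1-|x|^2)(1-|y|^2)\sum_{j,l\ge0}x^j\bar x^l\,\overline{y^j\bar y^l}
\]
is positive semidefinite on $\D$, equals $1$ on the diagonal, and $4\pi G=-\log(1-S)$. The binomial series gives
\[
 \frac{-S}{\log(1-S)}=\int_0^1(1-S)^s\,ds=1-\frac S2-\sum_{n\ge2}c_nS^n
\]
with $c_n\ge0$, and letting $S\to1$ shows $\sum c_n=1/2$. By the Schur product theorem
\[
 R:=\frac2S-1-\frac1{2\pi G}=2\sum_{n\ge2}c_nS^{n-1}
\]
is positive semidefinite, with $R(x,x)=1$. The determinant of its matrix at the points $0,x,y$ is non-negative. With $\ell=R(\cdot,0)=(\beta-1)/t$ this reads
\[
 \big(R(x,y)-\ell(x)\ell(y)\big)^2\le\big(1-\ell(x)^2\big)\big(1-\ell(y)^2\big).
\]
Next,
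\[
 \frac2{S(x,y)}-1=\frac{(1+|x|^2)(1+|y|^2)-4\Real x\bar y}{(1-|x|^2)(1-|y|^2)}=\frac{\beta(x)\beta(y)-\Real\alpha(x)\overline{\alpha(y)}}{t(x)t(y)}.
\]
Hence $k(x,y)=G(x,y)\,t(x)t(y)\big(R(x,y)-\ell(x)\ell(y)\big)$. As $M=t^2(1-\ell^2)$, the assertion follows.
\end{proof}

For $w(0)=0$ the following proposition is a version of the strict two-multiplier inequality of \cite{DJYZ26}. The scheme of the proof, which splits off the harmonic part, shifts its Fourier modes and completes squares, also appears there.

\begin{proposition}\label{prop:two}
Let $V\in C^\infty(\overline\D)$ be positive and let $\theta\in(0,1)$ satisfy $\int_\D V|v|^2\le\theta\|\nabla v\|^2$ for all $v\in H_0^1(\D)$. Put $q[v]=\int_\D(4|\partial v|^2-V|v|^2)$. If $w\in C^\infty(\overline\D;\C)$ solves $-\Delta w=Vw$, then there exist $w_\pm\in H^1(\D;\C)$ with traces $z^{\pm1}w$ such that
\[
 q[w_+]+q[w_-]\le2q[w]+4\pi|w(0)|^2-2(1-\theta)\int_\D MV|w|^2 .
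\]
\end{proposition}

\begin{proof}
Write $E[v]=\int_\D(|\nabla v|^2-V|v|^2)$.

{\bf Step 1.} Let $f\in C^\infty(\overline\D)$ be a real solution. We construct $W\in H^1(\D;\C)$ with trace $zf$ and
\begin{equation}\label{eq:real}
 E[W]\le E[f]+2\pi f(0)^2-(1-\theta)\int_\D MVf^2 .
\end{equation}
Put $\sigma=Vf$. Then $f=H+G\sigma$ with $H$ harmonic and smooth on $\overline\D$. Write $H=c+\Psi+\overline\Psi$, with $c\in\R$ and $\Psi$ holomorphic, $\Psi(0)=0$. The function
\[
 W_0=cz+z\Psi+\overline{\Psi/z}
\]
is harmonic with trace $zf$. Let $\hat f_n$ be the Fourier coefficients of the trace of $f$. Since $|\hat f_{-n}|=|\hat f_n|$,
\[
 \|\nabla W_0\|^2=2\pi\sum_n|n+1||\hat f_n|^2=2\pi c^2+\|\nabla H\|^2 .
\]
Moreover,
\[
 \Real(\bar\alpha W_0)=\frac{2t}{1-|z|^2}\Big(c|z|^2+(1+|z|^2)\frac{H-c}2\Big)=\beta H-ct .
\]
Now let $W=W_0+G(\alpha\sigma)$. Harmonic functions are orthogonal to $H_0^1(\D)$ in the Dirichlet inner product, so
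\[
 \|\nabla W\|^2-\|\nabla f\|^2=2\pi c^2+(\alpha\sigma,G(\alpha\sigma))-(\sigma,G\sigma).
\]
From $|W-\alpha f|^2\ge0$ and $H=f-G\sigma$ we get
\[
 \int_\D V|W|^2\ge\int_\D(2\beta-|\alpha|^2)Vf^2-2(\beta\sigma,G\sigma)-2c\int_\D t\sigma+2(\alpha\sigma,G(\alpha\sigma)).
\]
Finally, $f(0)=c+\frac1{2\pi}\int t\sigma$ gives
\[
 2\pi c^2+2c\int_\D t\sigma=2\pi f(0)^2-\frac1{2\pi}\Big(\int_\D t\sigma\Big)^2 .
\]
The last three relations and \eqref{eq:M} combine to
\begin{equation}\label{eq:almost}
 E[W]-E[f]\le2\pi f(0)^2-\int_\D MVf^2+\iint k(x,y)\sigma(x)\sigma(y)\,dx\,dy .
\end{equation}
For $\gamma\in L^2(\D)$ we have $\|V^{1/2}G\gamma\|^2\le\theta(\gamma,G\gamma)$ by assumption, and hence $(\gamma,G\gamma)\le\theta\|V^{-1/2}\gamma\|^2$ by the Cauchy--Schwarz inequality. Taking $\gamma=\sqrt M|\sigma|$ and using Lemma \ref{lem:kernel}, we see that the double integral in \eqref{eq:almost} is at most $\theta\int MVf^2$. This proves \eqref{eq:real}.

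{\bf Step 2.} Let $W_1,W_2$ be obtained from Step 1 for $f=\Real w$ and $f=\Imag w$. Then $w_+=W_1+iW_2$ and $w_-=\overline{W_1-iW_2}$ have the required traces, and $E[w_+]+E[w_-]=2E[W_1]+2E[W_2]$. This gives the assertion with $E$ in place of $q$. For $v\in H^1(\D;\C)$, Stokes' theorem yields
\[
 q[v]-E[v]=2\int_\D\big(|\partial v|^2-|\dbar v|^2\big)=2\pi\sum_n n|\hat v_n|^2 .
\]
The Fourier coefficients of the traces of $w_\pm$ are those of $w$ shifted by $\pm1$. Hence $q[w_+]+q[w_-]-2q[w]=E[w_+]+E[w_-]-2E[w]$.
\end{proof}

\subsection{An inequality for logarithmically subharmonic weights}

\begin{proposition}\label{prop:weight}
Let $B=\D_r$, let $h\not\equiv-\infty$ be subharmonic in a disk containing $\overline B$, and put $\rho=e^h$ and
\[
 \Lambda=\inf_{0\ne v\in C_0^\infty(B)}\frac{\int_B|\nabla v|^2}{\int_B\rho|v|^2}.
\]
Then there exists $w\in H_0^1(B;\C)$, $w\ne0$, such that $4\int_B\rho^{-1}|\partial w|^2\le\Lambda\int_B|w|^2$.
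\end{proposition}

\begin{proof}
We will use that $4\|\partial v\|^2=\|\nabla v\|^2$ on $H_0^1(B;\C)$. In Steps 1--3 we assume $h\in C^\infty(\overline B)$. Then there is $\varphi\in C^\infty(\overline B)$, positive in $B$ and zero on $\partial B$, with $-\Delta\varphi=\Lambda\rho\varphi$.

{\bf Step 1.} Let $A^2\subset L^2(B)$ be the closed subspace of holomorphic functions and $\Pi$ the orthogonal projection onto it. With $s=\rho^{-1}\partial\varphi$, we claim that the operator $Tf=\Pi(sf)$ in $A^2$ has a non-trivial kernel.

By Hopf's lemma, $zs<0$ on $\partial B$. Hence there are $c,C>0$ and a compact set $K\subset B$ such that the operator $T_1f=-T(zf)$ satisfies
\[
 \Real(T_1f,f)\ge c\|f\|^2-C\int_K|f|^2,\qquad f\in A^2 .
\]
The operator $f\mapsto\Pi(1_Kf)$ is compact in $A^2$ by Montel's theorem. By the Lax--Milgram lemma, $T_1$ is thus a compact perturbation of an invertible operator. If $T_1f_1=0$ for some $f_1\ne0$, then $zf_1\in\ker T$. Otherwise $T_1$ is surjective by the Fredholm alternative, and a solution of $T_1f_1=T1$ gives $0\ne1+zf_1\in\ker T$.

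{\bf Step 2.} We show that
\begin{equation}\label{eq:dia}
 \Lambda\int_B\rho^2|\chi|^2\le4\int_B\rho|\partial\chi|^2,\qquad\chi\in H_0^1(B;\C),
\end{equation}
by the standard Bochner--Kodaira and diamagnetic arguments. It suffices to consider $\chi\in C_0^\infty(B)$. Let $v=e^{h/2}\chi$, $D_1=\partial-\frac12\partial h$ and $D_2=\dbar+\frac12\dbar h$, so that $D_1v=e^{h/2}\partial\chi$. The formal adjoint of $D_1$ is $-D_2$, and $D_1D_2-D_2D_1=\frac14\Delta h\ge0$. Hence $\|D_2v\|\le\|D_1v\|$. From $\partial|v|^2=\bar vD_1v+v\overline{D_2v}$ we get $|\nabla|v||\le|D_1v|+|D_2v|$ almost everywhere. Therefore $\Lambda\int\rho|v|^2\le\|\nabla|v|\|^2\le4\|D_1v\|^2$, which is \eqref{eq:dia}.

{\bf Step 3.} Take $0\ne f\in\ker T$ and let $w=\varphi\bar f$. Then $\partial w=\bar f\partial\varphi$. Approximating $f$ in $L^2(B)$ by polynomials shows that $w\in H_0^1(B;\C)$. The range of $\partial$ on $H_0^1(B;\C)$ is closed in $L^2(B)$, and by Weyl's lemma its orthogonal complement is $A^2$. Since $sf\perp A^2$, there is $\chi\in H_0^1(B;\C)$ with $f\partial\varphi=\rho\,\partial\chi$. Integrating by parts and using $\dbar f=0$, we obtain
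\[
 I:=4\int_B\frac{|\partial w|^2}{\rho}=4\int_B\rho|\partial\chi|^2=4\int_Bf\,\partial\varphi\,\dbar\bar\chi=\Lambda\int_B\varphi f\rho\bar\chi .
\]
By \eqref{eq:dia}, $I\le\Lambda\|w\|\|\rho\chi\|\le\sqrt{\Lambda I}\,\|w\|$. Thus $I\le\Lambda\|w\|^2$.

{\bf Step 4.} For general $h$, mollification gives smooth subharmonic functions $h_n$ decreasing to $h$ on $\overline B$. The constants belonging to $\rho_n=e^{h_n}$ satisfy $\Lambda_n\le\Lambda$. Let $w_n$ be given by Step 3, with $\|w_n\|=1$. Then
\[
 4\int_B\rho_j^{-1}|\partial w_n|^2\le\Lambda\qquad\text{for }n\ge j .
\]
Taking $j=1$ shows that $(w_n)$ is bounded in $H_0^1(B;\C)$. A weak limit $w$ of a subsequence has $\|w\|=1$ and satisfies the same inequality for each $j$. Monotone convergence as $j\to\infty$ finishes the proof.
\end{proof}

\section{Critical points, eigenvalue inequalities and monotonicity}\label{sec:main}

We now combine these inequalities with Proposition \ref{prop:VP}.

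\subsection{Absence of critical points}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\lambda=\lambda_1^{\gac}=\eta_1$ and $\theta=\lambda/\lambda_1^{\rm D}$; by \eqref{eq:gap}, $\theta<1$. Choose a conformal map $\Phi:\D\to\Omega$ with $\Phi(0)=p$, and put
\[
 V=\lambda|\Phi'|^2,\qquad w=(\nabla\psi_1)\circ\Phi,\qquad q_r[v]=\int_{\D_r}\big(4|\partial v|^2-V|v|^2\big).
\]
Then $-\Delta w=Vw$ in $\D$, and $\partial w$ and $V^{1/2}w$ are square-integrable. By Proposition \ref{prop:VP},
\begin{equation}\label{eq:nonneg}
 q_1[u\circ\Phi]=\sa[u]-\lambda\|u\|^2\ge0\quad\text{for }u\in\cH,\qquad q_1[w]=0 .
\end{equation}
Also $\int V|v|^2\le\theta\|\nabla v\|^2$ on $H_0^1(\D)$. For $\frac12<r<1$, Proposition \ref{prop:two} rescaled to $\D_r$ provides $w_\pm\in H^1(\D_r;\C)$ with traces $(z/r)^{\pm1}w$ and
\[
 q_r[w_+]+q_r[w_-]\le N_r:=2q_r[w]+4\pi|w(0)|^2-2(1-\theta)\int_{\D_r}m\Big(\log\frac r{|z|}\Big)V|w|^2 .
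\]
Fix a smooth function $\chi$ which vanishes near $0$ and equals $1$ for $|z|\ge\frac12$. The function $r\chi w/\bar z$ has the same trace on $\partial\D_r$ as $w_+$. We replace $w_+$ by it if this lowers $q_r$. In this way $q_r[w_+]\le C$ with $C$ independent of $r$.

Define
\[
 v_+=\begin{cases}w_+/r&\text{in }\D_r,\\ w/\bar z&\text{in }\D\setminus\D_r,\end{cases}
 \qquad
 v_-=\begin{cases}rw_-&\text{in }\D_r,\\ \bar zw&\text{in }\D\setminus\D_r.\end{cases}
\]
The traces match on $\partial\D_r$. Up to compactly supported $H^1$-functions, $v_++v_-$ and $i(v_+-v_-)$ are the products of $w$ with $\chi(1/\bar z+\bar z)$ and $i\chi(1/\bar z-\bar z)$. Lemma \ref{lem:mult} applies to both factors. Hence both functions are of the form $u\circ\Phi$ with $u\in\cH$, and \eqref{eq:nonneg} and the parallelogram identity give $q_1[v_+]+q_1[v_-]\ge0$.

In $\D\setminus\D_r$ we have $\partial v_\pm=\bar z^{\mp1}\partial w$, so the contribution of this annulus tends to zero as $r\to1$. Therefore
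\[
 0\le r^{-2}q_r[w_+]+r^2q_r[w_-]+o(1)\le r^2N_r+(r^{-2}-r^2)C+o(1).
\]
Since $q_r[w]\to0$, Fatou's lemma yields $2\pi|w(0)|^2\ge(1-\theta)\int_\D MV|w|^2$. This is \eqref{eq:gradient}, because $2\pi G_\Omega(p,\Phi(z))=-\log|z|$. Finally, the maximum of $\psi_1$ over $\overline\Omega$ can be attained neither in $\Omega$ nor on $\overline{\gac}$.
\end{proof}

\begin{example}\label{ex:limits}
The spectral assumption cannot be omitted. If $\Omega=\D$ and $\Gamma$ shrinks to a point, the normalized $\psi_1$ converges locally uniformly to the Dirichlet ground state, and so it eventually has an interior local maximum. Connectedness of the arcs is needed as well. On $(0,\pi)^2$ with Dirichlet conditions on the vertical sides, both problems have lowest eigenvalue $1$, while $\psi_1=\sin x_1$.

On the other hand, the spectral assumption is not necessary. If $\Omega=\D^+$ and $\Gamma=(-1,1)$, then $\psi_1$ is radial without critical points in $\Omega$, although $\lambda_1^\Gamma<\lambda_1^{\gac}$ by Theorem \ref{thm:B} with the arcs exchanged.
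\end{example}

\subsection{Concave Dirichlet arcs}

\begin{proof}[Proof of Theorem \ref{thm:B}]
{\bf Step 1.} We construct $u\in\cH$ with $\|u\|=1$, $\sa[u]\le\lambda_1^\Gamma$ and
\begin{equation}\label{eq:tangential}
 \int_\Omega\big(g\,\omega(u)+u\cdot\nabla^\perp g\big)=2\Imag\int_\Omega\partial(gu)=0\qquad\text{for all real }g\in H^1(\Omega).
\end{equation}
Let $\Phi:\D^+\to\Omega$ be conformal with $\Phi((-1,1))=\gac$. By Lemma \ref{lem:sub} in the appendix, the even extension of $|\Phi'|^2$ agrees almost everywhere with $\rho=e^h$, where $h$ is subharmonic in $\D$. For $r<1$ let $\Lambda_r$ and $w$ be given by Proposition \ref{prop:weight} on $\D_r$, and extend $w$ by zero. The even extension of $\varphi_1\circ\Phi$ lies in $H_0^1(\D)$, and its Rayleigh quotient with weight $\rho$ is $\lambda_1^\Gamma$. Approximating it by functions in $C_0^\infty(\D)$ and using Fatou's lemma, we find $\limsup_{r\to1}\Lambda_r\le\lambda_1^\Gamma$.

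The form $Q[v]=\int_\D(4\rho^{-1}|\partial v|^2-\Lambda_r|v|^2)$ is invariant under $v\mapsto v^*$, where $v^*(z)=\overline{v(\bar z)}$. Hence
\[
 Q[w-w^*]+Q[i(w+w^*)]=4Q[w]\le0 .
\]
At least one of the two functions on the left is non-zero and has $Q\le0$. Replacing $w$ by it, we may assume $w^*=-w$. Then the integrand of $Q[w]$ is even, and the trace of $w$ on $(-1,1)$ is purely imaginary.

Define $u_r$ on $\Omega$ by $u_r\circ\Phi=w/\overline{\Phi'}$, with $w$ scaled so that $\|u_r\|=1$. By \eqref{eq:transfer} we have $\sa[u_r]\le\Lambda_r$ and, for all $F\in H^1(\Omega;\C)$,
\[
 \int_\Omega\partial(Fu_r)=\frac i2\int_{-1}^1(F\circ\Phi)\,w\,dx=-\frac12\int_{-1}^1(F\circ\Phi)\Imag w\,dx .
\]
This is imaginary for $F\in\cF$ and real for real $F$. Thus $u_r\in\cH$, and $u_r$ satisfies \eqref{eq:tangential}. By the compact embedding, a weak limit $u$ along a sequence $r\to1$ has the required properties.

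{\bf Step 2.} Suppose that $\lambda_1^\Gamma\le\lambda_1^{\gac}$. Then $u$ is a minimizer, $u=a\nabla\psi_1+b\nabla^\perp\varphi_1$. The choice $g=1$ in \eqref{eq:tangential} gives $b\lambda_1^\Gamma\int_\Omega\varphi_1=0$, so $b=0$ and $a\ne0$. Write $\psi_1=\psi_0+H$ with $\psi_0\in H_0^1(\Omega)$ and $H$ harmonic. As $\Omega$ is simply connected, there is $g\in H^1(\Omega)$ with $\nabla^\perp g=\nabla H$. Now \eqref{eq:tangential} gives $0=\int_\Omega\nabla\psi_1\cdot\nabla H=\|\nabla H\|^2$. So $H$ is constant, and it vanishes on $\gac$. Hence $\psi_1\in H_0^1(\Omega)$, contrary to \eqref{eq:gap}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
We check that $\lambda_1^{\gac}\le\lambda_1^\Gamma$. In case (i) this is Theorem \ref{thm:B}, and in case (iii) it follows from the monotonicity of $\lambda_1^\Sigma$ in $\Sigma$. For (ii) fix two arcs $\Sigma_1,\Sigma_2\subset\partial\Omega$ at positive distance. Let $x_0\in\gac$ and let the diameter of $\gac$ be less than $\varepsilon<1$. For small $\varepsilon$ one of the two arcs lies in $\Gamma$, so $\lambda_1^\Gamma\ge\min_j\lambda_1^{\Sigma_j}>0$. Consider the test function which is $0$ for $|x-x_0|\le\varepsilon$, is $1$ for $|x-x_0|\ge\sqrt\varepsilon$, and is affine in $\log|x-x_0|$ in between. It gives
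\[
 \lambda_1^{\gac}\le\frac{4\pi}{(|\Omega|-\pi\varepsilon)\log(1/\varepsilon)},
\]
which tends to zero with $\varepsilon$.
\end{proof}

Concavity cannot be weakened. The reason is the effect of curvature in thin strips, known from \cite{K09}.

\begin{proposition}\label{prop:sharp}
Let $\gamma:[0,L]\to\C$ be a smooth simple arc with $|\gamma'|=1$, let $n=i\gamma'$, and write $\gamma''=kn$. If $k$ is positive somewhere, then there is a domain $\Omega$ with $\gac=\gamma((0,L))$ and $\nu=-n$ on $\gac$ such that $\lambda_1^{\gac}>\lambda_1^\Gamma$.
\end{proposition}

\begin{proof}
Choose open intervals $J\Subset J'\Subset(0,L)$ with $k>0$ on $J'$, and a smooth function $d:[0,L]\to[\frac12,1]$ equal to $1$ on $J$ and to $\frac12$ outside $J'$. For small $\varepsilon$ let
\[
 \Omega=\{\gamma(s)+y\,n(s):0<s<L,\ 0<y<\varepsilon d(s)\},\qquad\mu=\frac\pi{2\varepsilon}.
\]
The area element $j=1-k(s)y$ lies in $[\frac12,2]$. For each $s$ and each $H^1$-function $f$ with $f(0)=0$,
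\[
 \int_0^{\varepsilon d(s)}|f'|^2j\,dy\ge\mu^2\int_0^{\varepsilon d(s)}|f|^2j\,dy .
\]
For $s\notin J'$ this holds because the unweighted inequality has constant $4\mu^2$. For $s\in J'$ it holds because $j$ is decreasing in $y$, and hence a positive superposition of indicator functions of intervals $(0,l)$ with $l\le\varepsilon d(s)$. Thus $\lambda_1^{\gac}\ge\mu^2$.

For real $0\ne\chi\in C_0^\infty(J)$, the function $f=\chi(s)\cos\mu y$ vanishes on $\Gamma$, and
\begin{align*}
 \int_\Omega\big(|\nabla f|^2-\mu^2f^2\big)&=O(\varepsilon)-\mu^2\int_J\chi^2\int_0^\varepsilon(1-ky)\cos2\mu y\,dy\,ds\\
 &=O(\varepsilon)-\frac12\int_Jk\chi^2 .
\end{align*}
Hence $\lambda_1^\Gamma<\mu^2$ for small $\varepsilon$.
\end{proof}

\subsection{Monotonicity on Lipschitz domains}

In this subsection the assumptions of Theorem \ref{thm:D} are in force. Let $\Phi:\C_+\to\Omega$ be the conformal map which takes $(-1,1)$, $(1,\infty)$ and $(-\infty,-1)$ to $\gac$, $\Gamma_1$ and $\Gamma_2$. Let $s(z)=\sqrt{z^2-1}$ on $\C_+$, with the branch positive on $(1,\infty)$. Define $\Theta$ on $\C_+$ and $g$ on $\Omega$ by
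\[
 \Theta=s\,\Phi',\qquad g\circ\Phi=\log|z+s(z)|,\qquad\text{so that}\quad(\nabla g)\circ\Phi=1/\overline\Theta .
\]
The function $\log(z+s(z))$ maps $\C_+$ conformally onto the half-strip $(0,\infty)\times(0,\pi)$. Hence $g>0$, the level lines of $g$ are arcs ending on $\Gamma$, and $\tanh g\in H^1_{0,\gac}(\Omega)$.

\begin{lemma}\label{lem:g}
The field $\nabla g$ takes values in $\overline{Q_1}\setminus\{0\}$, and $\int_{\D_R^+}|\Theta|^{-2}\le CR^3$ for $R\ge1$.
\end{lemma}

\begin{proof}
Write $\Phi(z)=\Phi_0(\frac{z-i}{z+i})$. As $\partial\Omega$ is rectifiable, $\Phi_0'$ belongs to the Hardy space of exponent one, its boundary values give the derivative of the boundary parametrization, and $\Phi_0$ preserves null sets of the boundary in both directions \cite[Section 6.3]{P92}. The factor $s(z)/(z+i)^2$ is bounded. Hence $\Theta$, transplanted to $\D$, is in the same Hardy space and is the Poisson integral of its boundary values. Almost everywhere these are non-negative multiples of $-\nu$, $i\nu$ and $-i\nu$ on the parts corresponding to $\gac$, $\Gamma_1$ and $\Gamma_2$, respectively. They lie in the convex cone $\overline{Q_1}$, and so do the values of $\Theta$ and $1/\overline\Theta$.

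In particular $\Imag(-\Theta^{-2})\ge0$. The Nevanlinna representation gives
\[
 -\Theta(z)^{-2}=c_0+c_1z+\int_\R\Big(z+\frac{1+z^2}{x-z}\Big)\,d\mu(x)
\]
with a finite measure $\mu$. The integral of $|x-z|^{-1}$ over $z\in\D_R$ is at most $2\pi R$, which proves the bound.
\end{proof}

\begin{proposition}\label{prop:abs}
If $u\in\cH$, then $u^\sharp:=|u_1|+i|u_2|$ belongs to $\cH$ and $\sa[u^\sharp]\le\sa[u]$.
\end{proposition}

\begin{proof}
{\bf Step 1.} For a real, compactly supported Lipschitz function $b$ on $\C$ let $X_b=(b\circ\Phi^{-1})\nabla g$. We claim that $X_b\in\cH$. Formula \eqref{eq:transfer} applies with $w=b/\bar s$. It shows that $\|X_b\|^2=\int_{\C_+}b^2|s|^{-2}$ and $\sa[X_b]=\int_{\C_+}|\nabla b|^2|\Theta|^{-2}$ are finite. If $F\in\cF$ is continuous on $\overline\Omega$, we integrate over $\{\Imag z>\varepsilon\}$ and let $\varepsilon\to0$, using $|s(x+i\varepsilon)|\ge|s(x)|$. This gives
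\[
 \int_\Omega\partial(FX_b)=\frac i2\int_\R\frac{(F\circ\Phi)\,b}{\bar s}\,dx .
\]
Both $F\circ\Phi$ and $s$ are imaginary on $(-1,1)$ and real elsewhere on $\R$. So the real part vanishes, and \eqref{eq:BC} follows by density.

{\bf Step 2.} The space $\cD=\{X_b+v: b\in C_0^\infty(\C;\R),\ v\in C_0^\infty(\Omega;\C)\}$ is dense in $\cH$. Indeed, let $u\in\cH$ be orthogonal to $\cD$ with respect to $\sa$. Orthogonality to all $v$ means that $\partial u$ is holomorphic. Put $K=((\partial u)\circ\Phi)/s$. Since $1/s=\Phi'/\Theta$, the Cauchy--Schwarz inequality and Lemma \ref{lem:g} give
\begin{equation}\label{eq:growth}
 \int_{\D_R^+}|K|\le C\|\partial u\|R^{3/2},\qquad R\ge1 .
\end{equation}
Orthogonality to $X_b$ means that $J(b)=\int_{\C_+}K\,\dbar b$ has real part zero. If $b$ vanishes on $\R$, then $|b|\le C|\Imag z|$, and cutting off near $\R$ shows $J(b)=0$. Thus $J(b)$ depends only on $b|_\R$. Extend $K$ by $K(\bar z)=\overline{K(z)}$ and let $\check b(z)=b(\bar z)$. Then
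\[
 \int_\C K\,\dbar b=J(b)+\overline{J(\check b)}=2\Real J(b)=0
\]
for all real test functions $b$. So $K$ is entire, and \eqref{eq:growth} and the mean value property force $K=0$. Hence $\sa[u]=0$ and $u=0$.

{\bf Step 3.} Let $u=X_b+v\in\cD$. Outside the support of $v$ we have $u_1u_2\ge0$ and $u^\sharp=X_{|b|}$, by Lemma \ref{lem:g}. As $u^\sharp$ is locally Lipschitz, Step 1 gives $u^\sharp\in\cH$. For locally Lipschitz fields, $4|\partial u|^2=|\nabla u_1|^2+|\nabla u_2|^2+2\omega(u_1\nabla u_2)$ in the sense of distributions. Therefore
\[
 4|\partial u|^2-4|\partial u^\sharp|^2=2\,\omega\big(u_1\nabla u_2-|u_1|\nabla|u_2|\big).
\]
The field in parentheses vanishes almost everywhere on $\{u_1u_2\ge0\}$, so it has compact support in $\Omega$. Integration yields $\sa[u^\sharp]=\sa[u]$. Since $u\mapsto u^\sharp$ is continuous in $L^2(\Omega)$, the assertion for general $u$ follows from Step 2 and weak compactness in $\cH$.
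\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
If $u$ is a minimizer, then so is $u^\sharp$, and thus $-\Delta|u_j|=\eta_1|u_j|$. By the strong maximum principle, each component of a minimizer either has no zero in $\Omega$ or vanishes identically.

{\bf Step 1.} Suppose that $\lambda_1^\Gamma\le\lambda_1^{\gac}$, so that $u=\nabla^\perp\varphi_1$ is a minimizer. Since $\diver u=0$, \eqref{eq:BC} gives $\int_\Omega u\cdot\nabla\tanh g=0$. If $u$ or $-u$ took all its values in $\overline{Q_1}$, Lemma \ref{lem:g} would imply $u\cdot\nabla g\equiv0$. Then $\varphi_1$ would be constant on the level lines of $g$, which end on $\Gamma$, and hence zero. Therefore $u_1u_2<0$ in $\Omega$ and $u^\sharp=\pm\bar u$. It follows that $(u_1,0)^\top$ and $(0,u_2)^\top$ are minimizers.

Write $(u_1,0)^\top=a\nabla\psi_1+b\nabla^\perp\varphi_1$. By orthogonality, $b=\|u_1\|^2/\|u\|^2\in(0,1)$. Applying $\omega$ and $\diver$ and using the eigenvalue equation, we get
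\[
 \partial_2^2\varphi_1=-b\eta_1\varphi_1,\qquad\partial_1^2\varphi_1=-(1-b)\eta_1\varphi_1,\qquad\partial_1\partial_2\varphi_1=a\eta_1\psi_1 .
\]
The first two equations show, locally and then by analyticity in all of $\Omega$, that
\[
 \varphi_1=A\cos\xi_++B\cos\xi_-,\qquad\xi_\pm=k_1x_1\pm k_2x_2+c_\pm,
\]
with $A,B\ge0$ and $k_1,k_2>0$. By the third, $\psi_1$ is a non-zero multiple of $A\cos\xi_+-B\cos\xi_-$.

The two minimizers above are now smooth on $\R^2$, so their boundary conditions give $u_1\nu_1=u_2\nu_2=0$ almost everywhere on $\Gamma$. Hence there is a point of $\Gamma$ at which $u_1u_2=0$ and $\varphi_1=0$. There $A^2\sin^2\xi_+=B^2\sin^2\xi_-$ and $A^2\cos^2\xi_+=B^2\cos^2\xi_-$, so $A=B$. Consequently $\varphi_1\psi_1$ is a multiple of
\[
 \sin(2k_1x_1+c_++c_-)\,\sin(2k_2x_2+c_+-c_-).
\]
As $\varphi_1\psi_1$ is positive in $\Omega$ and zero on $\partial\Omega$, the domain is a nodal domain of this function. It is thus an axis-parallel rectangle, which was excluded. This proves $\lambda_1^{\gac}<\lambda_1^\Gamma$.

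{\bf Step 2.} By Step 1 all minimizers are multiples of $\nabla\psi_1$, so $(\nabla\psi_1)^\sharp=\pm\nabla\psi_1$. The sign is positive, because
\[
 \int_\Omega\nabla\psi_1\cdot\nabla\tanh g=\eta_1\int_\Omega\psi_1\tanh g>0 .
\]
It remains to exclude that a component vanishes identically. Suppose that $\partial_1\psi_1\equiv0$; the other case is analogous. Then $\psi_1$ and $\partial_2\psi_1$ are positive in $\Omega$. So $\psi_1=C\sin(kx_2+c)$ with $C,k>0$ and a suitable $c$, and $\Omega$ lies in the strip $\{0<kx_2+c<\pi/2\}$. The part of $\partial\Omega$ inside this strip belongs to $\Gamma$, and there the Neumann condition gives $\nu_2=0$ almost everywhere. Hence $\partial_21_\Omega=0$ in the strip in the sense of distributions, and $\Omega$ is again an axis-parallel rectangle.
\end{proof}

\begin{remark}\label{rem:contains}
The assumptions of \cite[Theorem 4.1]{AR24} imply those of Theorem \ref{thm:D}. To see this, follow the tangent angle along $\partial\Omega$. Its jumps lie in $[0,\pi)$, since there are no inward-pointing corners. It stays in $[-\pi/2,0]$ on $\gac$, and on $\Gamma$ it lies in $[j\pi,j\pi+\pi/2]$ with a non-decreasing integer $j$. The jumps at the ends of $\Gamma$ lie in $(\pi/2,\pi)$ and the total turning is $2\pi$, so $j$ starts at $0$ and ends at $1$. This gives $\Gamma_1$ and $\Gamma_2$. Rectangles are excluded by the acute angles.
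\end{remark}

\appendix

\section{Reflection across a concave arc}

Doubling a flat domain across a concave arc produces a surface of non-positive curvature. We prove this familiar fact in the form needed above, without smoothness assumptions.

\begin{lemma}\label{lem:sub}
Let $\gac$ be concave and let $\Phi:\D^+\to\Omega$ be conformal with $\Phi((-1,1))=\gac$. Then the even extension of $\log|\Phi'|$ agrees almost everywhere with a subharmonic function in $\D$.
\end{lemma}

\begin{proof}
Fix $r<1$. For $0<\delta<1-r$ the function $\Phi_\delta(z)=(\Phi(z+\delta)-\Phi(z))/\delta$ is continuous and zero-free on $\overline{\D_r^+}$ and holomorphic inside. Write $\Phi_\delta=\exp(L_\delta+i\vartheta_\delta)$ with continuous real functions $L_\delta,\vartheta_\delta$. For small $\delta$, each arc $\Phi([x,x+2\delta])$ with $|x|\le r$ lies on the boundary of a convex set, which is to its right. Chords of such an arc turn clockwise when their end points advance. Hence $\vartheta_\delta$ is non-increasing on $(-r,r)$.

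Extend $L_\delta$ evenly, and let $0\le\chi\in C_0^\infty(\D_r)$ be even in $x_2$. Green's formula and the Cauchy--Riemann equation $\partial_2L_\delta=-\partial_1\vartheta_\delta$ give
\[
 \frac12\int_{\D_r}L_\delta\Delta\chi=\lim_{\varepsilon\downarrow0}\int_{x_2=\varepsilon}\big(\vartheta_\delta\,\partial_1\chi-L_\delta\,\partial_2\chi\big)\,dx_1=\int_{-r}^r\vartheta_\delta\,\partial_1\chi\,dx_1\ge0 .
\]
Odd test functions contribute zero, so $L_\delta$ is subharmonic in $\D_r$.

Since $\Phi_\delta$ is an average of translates of $\Phi'$, we have $\int_{\D_r}e^{2L_\delta}\le2|\Omega|$. By the sub-mean value property, the $L_\delta$ are locally uniformly bounded above. Off the real axis they converge to the even extension of $\log|\Phi'|$ as $\delta\to0$. A sequence of subharmonic functions which is locally uniformly bounded above either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ \cite[Theorem 4.1.9]{H90}. Thus the even extension is locally integrable and has non-negative distributional Laplacian in every $\D_r$, which proves the lemma.
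\end{proof}

\begin{thebibliography}{99}

\bibitem{AR23} N.~Aldeghi and J.~Rohleder, \emph{Inequalities between the lowest eigenvalues of Laplacians with mixed boundary conditions}, arXiv:2212.05889.

\bibitem{AR24} N.~Aldeghi and J.~Rohleder, \emph{On the first eigenvalue and eigenfunction of the Laplacian with mixed boundary conditions}, arXiv:2403.17717.

\bibitem{B26} R.~Ba\~nuelos, \emph{An exposition of OpenAI's planar hot spots theorem}, arXiv:2611.41068.

\bibitem{BPP04} R.~Ba\~nuelos, M.~Pang and M.~Pascu, \emph{Brownian motion with killing and reflection and the ``hot-spots'' problem}, Probab. Theory Related Fields 130 (2004), 56--68.

\bibitem{BF26} D.~Bucur and I.~Fragal\`a, \emph{Concavity and hot spots in elliptic problems under mixed boundary conditions}, arXiv:2606.13029.

\bibitem{DJYZ26} H.~Deng, X.~Jiang, X.~Yang and J.~Zou, \emph{Strict hot spots of second Neumann eigenfunctions on simply connected Lipschitz domains in two-dimensional space forms}, arXiv:2611.38451.

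\bibitem{DZ06} P.~Doktor and A.~\v Zen\'\i\v sek, \emph{The density of infinitely differentiable functions in Sobolev spaces with mixed boundary conditions}, Appl. Math. 51 (2006), 517--547.

\bibitem{G89} K.~Gr\"oger, \emph{A $W^{1,p}$-estimate for solutions to mixed boundary value problems for second order elliptic differential equations}, Math. Ann. 283 (1989), 679--687.

\bibitem{H24a} L.~Hatcher, \emph{First mixed Laplace eigenfunctions with no hot spots}, arXiv:2401.01514.

\bibitem{H24b} L.~Hatcher, \emph{A hot spots theorem for the mixed eigenvalue problem with small Dirichlet region}, arXiv:2409.03908.

\bibitem{H90} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

\bibitem{K09} D.~Krej\v ci\v r\'\i k, \emph{Spectrum of the Laplacian in a narrow curved strip with combined Dirichlet and Neumann boundary conditions}, ESAIM Control Optim. Calc. Var. 15 (2009), 555--568.

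\bibitem{LY24} R.~Li and R.~Yao, \emph{Monotonicity of positive solutions to semilinear elliptic equations with mixed boundary conditions in triangles}, preprint, 2024.

\bibitem{L26} Y.~Li, \emph{Strict hot spots and absence of interior critical points on simply connected planar H\"older domains}, arXiv:2611.29324.

\bibitem{O26} OpenAI, \emph{Strict hot spots and absence of interior critical points on smooth simply connected planar domains}, preprint, 24 September 2026, github.com/openai/math.

\bibitem{P92} Ch.~Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.

\bibitem{R20} J.~Rohleder, \emph{A remark on the order of mixed Dirichlet--Neumann eigenvalues of polygons}, arXiv:1710.00375.

\bibitem{R21} J.~Rohleder, \emph{A new approach to the hot spots conjecture}, arXiv:2106.05224.

\bibitem{R25} J.~Rohleder, \emph{Inequalities between Neumann and Dirichlet Laplacian eigenvalues on planar domains}, Math. Ann. (2025).

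\end{thebibliography}

\end{document}
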